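\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{An elementary proof of the Drinfeld--Kedlaya theorem\\ via Cartier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consecutive generic slopes of an irreducible convergent or overconvergent $F$-isocrystal on a smooth variety differ by at most one. We prove this by semilinear algebra on affine space. A gap larger than one lets us split the generic fibre by iterating a left inverse of Frobenius. The summand with the larger slopes is then defined globally, because Cartier operators divide degrees by $p$. The argument is the same in the convergent and overconvergent cases. It uses no full faithfulness theorem, purity theorem, monodromy theorem or alteration.
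\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a smooth irreducible quasi-compact $k$-scheme. Write $\FIsoc(X)$ and $\FIsoc^\dagger(X)$ for the categories of convergent and overconvergent $F$-isocrystals on $X$. The \emph{generic slopes} of an object are its slopes at the generic point of $X$. The following form of the Drinfeld--Kedlaya theorem is the main theorem of Kramer-Miller's paper \cite{KM}.

\begin{theorem}\label{main}
Let $M$ be an irreducible object of $\FIsoc(X)$ or of $\FIsoc^\dagger(X)$. Then consecutive generic slopes of $M$ differ by at most $1$.
\end{theorem}

We prove a more precise statement.

\begin{theorem}\label{precise}
Let $M$ be an object of $\FIsoc(X)$ or of $\FIsoc^\dagger(X)$ with no generic slope in an open interval $(a,b)$, where $b-a>1$.
\begin{enumerate}
\item[(i)] In the same category, $M$ has a unique subobject $M_+$ such that the generic slopes of $M_+$ are $\ge b$ and those of $M/M_+$ are $\le a$.
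\item[(ii)] In the convergent case, $M_+$ is a direct summand of $M$.
\end{enumerate}
\end{theorem}

Part (i) implies Theorem~\ref{main}: if $a$ and $b$ are consecutive generic slopes with $b-a>1$, then $0\ne M_+\ne M$.

\paragraph{Previous proofs.}
Drinfeld and Kedlaya \cite[Theorem 1.1.5]{DK} proved the bound for all indecomposable convergent objects. They shrink $X$ to an open set $U$ on which $M$ has a slope filtration, and split $M|_U$ by showing that an $\mathrm{Ext}$ group vanishes. The local form of this vanishing is in Kedlaya's thesis \cite[Theorem 5.2.1]{Kthesis}; see also \cite[Appendix A]{Knotes}. They then extend the splitting to $X$ using the full faithfulness of $\FIsoc(X)\to\FIsoc(U)$. They point out that this step rests on difficult results, and express the hope for an easier proof. Their overconvergent statement uses the full faithfulness of $\FIsoc^\dagger(X)\to\FIsoc(X)$ \cite{Kff}.

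Kramer-Miller gave a different proof of Theorem~\ref{main}, first for curves over finite fields \cite{KMcurves} and then in general \cite{KM}. The general proof develops a theory of logarithmic decay. It also uses de Jong--Oort purity, the Tsuzuki--Kedlaya theorem relating overconvergence of unit-root objects to finiteness of local monodromy, alterations, and finite \'etale maps to affine space. In the overconvergent case it still needs \cite{Kff}. I know of no other proofs.

\paragraph{What is new.}
The statements above are known; the contribution is the proof. Of the tools just listed it keeps only the finite \'etale maps to affine space. There it has two steps.
\begin{enumerate}
\item If the gap exceeds $1$, the generic fibre splits as $V_-\oplus V_+$ (Proposition~\ref{split}). The splitting is $\lim\psi^n(s_0)$, where $s_0$ is any linear splitting and $\psi$ is a left inverse of Frobenius.
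\item The high-slope summand $V_+$ is spanned by global sections of $M$ (Proposition~\ref{descent}). This is a degree count, and does not involve the connection.
\end{enumerate}
The second step replaces the deep inputs of both earlier proofs. Those proofs extend the projector or the low-slope part, whereas Theorem~\ref{main} only requires extending the high-slope part.

Part (ii) of Theorem~\ref{precise} takes one more paragraph, and recovers \cite[Theorem 1.1.5]{DK}. The overconvergent analogue of (ii) follows from (ii) and \cite{Kff}. It is not needed for Theorem~\ref{main}, and we do not prove it independently of \cite{Kff}.

\paragraph{Sources of the ideas.}
The operator $\psi$ and its effect on degrees go back to Dwork \cite{Dw}; see also Anderson \cite{An}. Proposition~\ref{split} is a form of the splitting result of \cite{Kthesis,DK}, and the first two steps of its proof are the standard construction of the slope filtration (cf.\ \cite{Ka}, \cite[\S4]{Knotes}). The principle that high slopes are the overconvergent ones underlies de Jong's reverse filtration \cite[Proposition 5.5]{dJ}. The proof of Proposition~\ref{descent} is modelled on the use of $\psi$-invariants and $\psi$-stable lattices in the theory of $(\ph,\Gamma)$-modules \cite{CC,Co}.

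\section{Notation and standard facts}

Put $W=W(k)$, $K=W[1/p]$, $|p|=p^{-1}$ and $t=(t_1,\dots,t_d)$. Let $\wh R$ be the $p$-adic completion of $W[t]$. For $f\in\wh R$ and $m\ge1$, let $\deg_m f$ be the total degree of the polynomial $f\bmod p^m$, where the zero polynomial has degree $0$. For a vector or matrix, take the maximum over the entries. Throughout,
\[
R=\begin{cases}
\wh R&\text{in the convergent case,}\\
\{f\in\wh R:\deg_m f=O(m)\}&\text{in the overconvergent case,}
\end{cases}
\qquad A=R[1/p].
\]
The second ring is the weak completion of $W[t]$. Both rings are noetherian (see \cite{Fu} for the second).

Let $E$ be the completion of $K(t)$ for the Gauss norm. Then $A\subset E$ and $R=\{f\in A:|f|\le1\}$. Let $\sigma$ be the Frobenius lift on these rings with $\sigma(t_i)=t_i^p$, and put $\theta_i=t_i\,\partial/\partial t_i$. Sending each $t_i$ to its Teichm\"uller lift embeds $E$ isometrically and $\sigma$-equivariantly in $\wt E=W(\overline{k(t)})[1/p]$.

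A \emph{$\ph$-module} over $A$ or $E$ is a finite projective module $V$ with a $\sigma$-semilinear map $\ph$ whose linearization $\sigma^*V\to V$ is bijective. A \emph{$(\ph,\nabla)$-module} also has an integrable connection for which the linearization is horizontal. We write $\theta_i$ for the operator $\nabla_{\theta_i}$ as well, so that horizontality reads
\[
\theta_i\ph=p\,\ph\theta_i .
\]
These structures pass to $\Hom(V,V')$ by the rules $(\ph f)(\ph v)=\ph(fv)$ and $\theta_if=\theta_i\circ f-f\circ\theta_i$. For $V$ over $E$ put $\wt V=V\otimes_E\wt E$; on this space $\ph$ is bijective. We give $V$ and $\wt V$ the sup norm for some basis of $V$. Any two such norms are equivalent, and the $\theta_i$ are bounded operators on $V$.

We use the following four standard facts.

\begin{enumerate}
\item[(F1)] \emph{Dieudonn\'e--Manin} \cite[Theorem 3.2]{Knotes}. If $V$ is a $\ph$-module over $E$, then $\wt V$ has a basis $(w_l)$ with $\ph^cw_l=p^{c\lambda_l}w_l$, for some integer $c\ge1$ and some $\lambda_l\in\frac1c\mathbb Z$. The $\lambda_l$ are the \emph{slopes} of $V$. They add under tensor products and change sign under duality. The span of the $w_l$ of a given slope is $\ph$-stable. It follows that on $\wt V$, as $n\to+\infty$,
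\begin{equation}\label{DM}
\begin{aligned}
\|\ph^n\|&=O(p^{-\lambda n})&&\text{if all slopes are }\ge\lambda,\\
\|\ph^{-n}\|&=O(p^{\lambda n})&&\text{if all slopes are }\le\lambda.
\end{aligned}
\end{equation}

\item[(F2)] \emph{Isocrystals on affine space} \cite[Corollaire 2.5.8]{Be}, \cite[\S2]{Knotes}. Convergent, respectively overconvergent, $F$-isocrystals on $\Aff^d_k$ are the same as $(\ph,\nabla)$-modules $M$ over $A$. Projectivity is automatic for a finitely generated $A$-module with a connection. The generic slopes of $M$ are the slopes of $M\otimes_AE$.

\item[(F3)] \emph{Formal properties} \cite[\S\S2--3]{Knotes}. Both categories of $F$-isocrystals are abelian and satisfy Zariski descent. The multiset of generic slopes is additive in exact sequences, and is empty only for the zero object. For a finite \'etale map $\pi$ there are exact functors $\pi^*$ and $\pi_*$, and a surjection $\pi^*\pi_*M\to M$. (On affine lifts these are extension of scalars, restriction of scalars, and multiplication.)

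\item[(F4)] \emph{Covers of affine space} \cite[Theorem 2]{Kcovers}. If $d=\dim X$, then $X$ is covered by open sets admitting finite \'etale maps to $\Aff^d_k$. This is a variant of Noether normalization in characteristic $p$.
\end{enumerate}

\section{Cartier operators}

For $n\ge0$ let $J_n=\{0,\dots,p^n-1\}^d$. The monomials $t^j$ with $j\in J_n$ form a basis of $k(t)$ over its subfield of $p^n$-th powers. By successive approximation, each $f\in E$ has a unique expansion
\[
f=\sum_{j\in J_n}t^j\sigma^n(\psi_{n,j}f)\quad\text{with }\psi_{n,j}f\in E,\qquad\text{and}\qquad |f|=\max_j|\psi_{n,j}f| .
\]
For $f=\sum c_\alpha t^\alpha\in\wh R$ we have $\psi_{n,j}f=\sum\sigma^{-n}(c_{p^n\alpha+j})t^\alpha$. Hence
\begin{equation}\label{degree}
\deg_m(\psi_{n,j}f)\le p^{-n}\deg_mf ,
\end{equation}
and $\psi_{n,j}$ preserves $R$ and $A$.

Now let $V$ be a $\ph$-module over $A$ or $E$. Since the linearization of $\ph^n$ is bijective, each $v\in V$ has a unique expansion
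\begin{equation}\label{expansion}
v=\sum_{j\in J_n}t^j\ph^n(\psi_{n,j}v)\quad\text{with }\psi_{n,j}v\in V .
\end{equation}
By uniqueness, the \emph{Cartier operators} $\psi_{n,j}$ are additive, commute with morphisms of $\ph$-modules and with extension from $A$ to $E$, and satisfy
\begin{equation}\label{rules}
\psi_{n,j}(f\ph^nv)=(\psi_{n,j}f)\,v,\qquad \psi_{1,j'}\psi_{n,j}=\psi_{n+1,\,j+p^nj'} .
\end{equation}
Put $\psi=\psi_{1,0}$. Then $\psi\ph=\id$ and $\psi^n=\psi_{n,0}$.

\begin{lemma}
On a $\ph$-module $V$ over $E$ we have
\begin{equation}\label{norm}
\max_{j\in J_n}|\psi_{n,j}v|=|\ph^{-n}v| ,
\end{equation}
where the right side is computed in $\wt V$. On a $(\ph,\nabla)$-module we also have
\begin{equation}\label{commute}
\psi_{n,j}\,\theta_i=(j_i+p^n\theta_i)\,\psi_{n,j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(v_l)$ be the basis defining the norm, and write $v=\sum f_l\,\ph^nv_l$. Then $\psi_{n,j}v=\sum(\psi_{n,j}f_l)v_l$ and $\ph^{-n}v=\sum\sigma^{-n}(f_l)v_l$. So both sides of \eqref{norm} equal $\max_l|f_l|$. For \eqref{commute}, apply $\theta_i$ to \eqref{expansion} and use $\theta_i(t^j\ph^nw)=t^j\ph^n\bigl((j_i+p^n\theta_i)w\bigr)$.
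\end{proof}

\section{The generic fibre splits}

\begin{proposition}\label{split}
Let $V$ be a $(\ph,\nabla)$-module over $E$ with no slope in $(a,b)$, where $b-a>1$. Then $V=V_-\oplus V_+$ as a $(\ph,\nabla)$-module, where $V_-$ has slopes $\le a$ and $V_+$ has slopes $\ge b$.
\end{proposition}

\begin{proof}
\emph{Step 1: the low-slope part is defined over $E$.}
By (F1) we have a $\ph$-stable decomposition $\wt V=\wt V_{\le a}\oplus\wt V_{\ge b}$. Choose a subspace $U\subset V$ such that $\wt U$ is complementary to $\wt V_{\ge b}$; a suitable subset of a basis of $V$ spans one. Then $\wt U$ is the graph of some $g\in\Hom(\wt V_{\le a},\wt V_{\ge b})$, and $\ph^n\wt U$ is the graph of $\ph^ng$. This $\Hom$ space has positive slopes, so $\ph^ng\to0$. Thus $\wt V_{\le a}$ is the limit, in the Grassmannian, of the subspaces $\ph^n\wt U$, each of which is defined over $E$. As $E$ is complete, $\wt V_{\le a}$ is spanned by the $\ph$-stable subspace $V_-=V\cap\wt V_{\le a}$. The quotient $Q=V/V_-$ has slopes $\ge b$.

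\smallskip
\emph{Step 2: $V_-$ is stable under the connection.}
The map $\beta\colon V_-\to Q$ induced by $\theta_i$ is $E$-linear by the Leibniz rule. The relation $\theta_i\ph=p\ph\theta_i$ gives $\beta=p\,\ph\beta$ in $\Hom(V_-,Q)$, which has positive slopes. So $\beta=p^n\ph^n\beta\to0$, and $\beta=0$.

\smallskip
\emph{Step 3: there is a horizontal section $Q\to V$.}
Consider the exact sequence of $(\ph,\nabla)$-modules
\[
0\to N\to\Hom(Q,V)\to\End(Q)\to0,\qquad N=\Hom(Q,V_-).
\]
The slopes of $N$ are at most $a-b<-1$. By \eqref{DM} and \eqref{norm},
\begin{equation}\label{contract}
|\psi^ny|=o(p^{-n})\qquad\text{for every }y\in N .
\end{equation}
The element $\id_Q$ is killed by each $\theta_i$. It is fixed by $\ph$, and hence by $\psi$. So every lift $s\in\Hom(Q,V)$ of $\id_Q$ satisfies $\theta_is\in N$ and $\psi s-s\in N$.

Choose one lift $s_0$. The differences $\psi^{n+1}s_0-\psi^ns_0=\psi^n(\psi s_0-s_0)$ lie in $N$ and tend to $0$. So $s=\lim\psi^ns_0$ exists and lifts $\id_Q$. Since $\psi$ is continuous by \eqref{norm}, we have $\psi s=s$. Now \eqref{commute} with $j=0$ gives
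\[
p^n\theta_is=\psi^n(\theta_is).
\]
The left side has norm $p^{-n}|\theta_is|$, and the right side has norm $o(p^{-n})$ by \eqref{contract}. Hence $\theta_is=0$ for all $i$. This is the only place where the gap must exceed $1$.

\smallskip
\emph{Step 4: this section commutes with Frobenius.}
Choose $n\ge1$ so that every $p^n\theta_i$ has operator norm $<1$ on $\Hom(Q,V)$. Then $j_i+p^n\theta_i$ is injective whenever $p\nmid j_i$. By \eqref{commute} it kills $\psi_{n,j}s$. So $\psi_{n,j}s=0$ unless $p$ divides every $j_i$. The expansion \eqref{expansion} now shows that $s=\ph s'$ for some $s'$, and then $s'=\psi s=s$.

Thus $s$ is a morphism of $(\ph,\nabla)$-modules, and we take $V_+=s(Q)$.
\end{proof}

\section{The high-slope summand is spanned by global sections}

\begin{proposition}\label{descent}
Let $M$ be a $\ph$-module over $A$. Suppose that $V=M\otimes_AE$ is a direct sum $V_-\oplus V_+$ of $\ph$-modules, and that every slope of $V_-$ is smaller than every slope of $V_+$. Then $M\cap V_+$ spans $V_+$ over $E$.
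\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a line of slope $0$.}
We may assume $h=\dim V_+>0$. The line $\bigwedge^hV_+$ has an integer slope $\mu$, and its natural complement in $\bigwedge^hV$ has slopes $<\mu$. It suffices to find a nonzero $\omega\in\bigwedge^hM\cap\bigwedge^hV_+$, because the contractions of $\omega$ with $\bigwedge^{h-1}M^\vee$ lie in $M$ and span $V_+$. Replace $(M,\ph)$ by $(\bigwedge^hM,\,p^{-\mu}\bigwedge^h\ph)$. Now $V_+$ is a line of slope $0$, the slopes of $V_-$ are negative, and we must show that $M\cap V_+\neq0$.

Write $v=v_-+v_+$ for $v\in V$, and define the norm by a basis adapted to this decomposition. Then $\ph$ is an isometry on $\wt V_+$. By \eqref{DM} and \eqref{norm}, there are real numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{attract}
\max_{j\in J_n}|(\psi_{n,j}v)_+|=|v_+|,\qquad
\max_{j\in J_n}|(\psi_{n,j}v)_-|\le\varepsilon_n|v_-| .
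\end{equation}
So Cartier operators move elements of $M$ towards $V_+$. We shall bound degrees in order to pass to a limit inside $M$.

\smallskip
\emph{Step 2: an integral matrix.}
Let $G\subset M$ be the set of all $\psi_{n,j}v$, where $n\ge0$, $j\in J_n$, and $v$ runs over a fixed finite set of generators of $M$. Let $L$ be the $R$-span of $G$. By \eqref{attract}, $G$ is bounded. So if we write $M$ as a direct summand of some $A^q$, then $L\subset p^{-c}R^q$ for some $c$. As $R$ is noetherian, $L$ has finitely many generators $e_1,\dots,e_r$.

The set $G$ is stable under the $\psi_{1,j}$ by \eqref{rules}. By \eqref{expansion}, $L$ therefore lies in the $R$-span of $\ph(L)$. So there is an $r\times r$ matrix $B$ over $R$ with $e_l=\sum_{l'}B_{l'l}\,\ph(e_{l'})$. Define
\[
u\colon R^r\to M,\qquad u(x)=\sum_l x_le_l=\sum_l(Bx)_l\,\ph(e_l).
\]
Letting $\psi_{1,j}$ act on $R^r$ coordinatewise, we get from \eqref{rules}
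\begin{equation}\label{lift}
\psi_{1,j}\,u(x)=u\bigl(\psi_{1,j}(Bx)\bigr).
\end{equation}

\smallskip
\emph{Step 3: the degree bound.}
Consider the $W$-module
\[
S=\{x\in\wh R^{\,r}:\ \deg_mx\le\deg_mB\ \text{ for all }m\ge1\}.
\]
It contains the standard basis vectors. It is contained in $R^r$, because in the overconvergent case $\deg_mB=O(m)$. For $x\in S$, \eqref{degree} gives
\[
\deg_m\psi_{1,j}(Bx)\le\frac{\deg_mB+\deg_mx}{p}\le\deg_mB .
\]
By \eqref{lift} and \eqref{rules}, $u(S)$ is therefore stable under all Cartier operators. In particular it contains every $\psi_{n,j}e_l$.

\smallskip
\emph{Step 4: the limit.}
Put $\delta=\max_l|(e_l)_+|$. This is positive because the $e_l$ span $V$. Consider the decreasing sequence of $W$-modules
\[
S_\nu=\{x\in S:\ |u(x)_-|\le p^{-\nu}\},\qquad \nu\ge1 .
\]
By Step 3 and \eqref{attract}, every $S_\nu$ contains an element $y$ with $|u(y)_+|=\delta$.

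For fixed $m$, the image of $S$ in $(\wh R/p^m)^r$ consists of vectors of polynomials of bounded degree, so it has finite length over $W$. Hence the image of $S_\nu$ equals a fixed submodule $I_m$ for all large $\nu$. The maps $I_{m+1}\to I_m$ are surjective, as one sees by taking $\nu$ large enough for both.

Choose $\nu$ so large that $S_\nu$ has image $I_1$ modulo $p$, and choose $y\in S_\nu$ with $|u(y)_+|=\delta$. Lift $y\bmod p$ to an element $x\in\varprojlim I_m\subset\wh R^{\,r}$. Each condition defining $S$ is a condition modulo some $p^m$, so $x\in S$. Thus $u(x)\in M$ is defined.

Since $x\equiv y\pmod p$, we have $|u(x-y)_+|\le\delta/p$. Hence $|u(x)_+|=\delta$, and $u(x)\ne0$. On the other hand, for all $m$ and $\nu$, the vector $x$ is congruent modulo $p^m$ to an element of $S_\nu$. Therefore
\[
|u(x)_-|\le\max\bigl(p^{-\nu},\ p^{-m}\max_l|e_l|\bigr)\qquad\text{for all }m,\nu .
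\]
So $u(x)_-=0$, and $u(x)$ is a nonzero element of $M\cap V_+$.
\end{proof}

\section{Proof of Theorem~\ref{precise}}

\emph{Uniqueness in (i).}
Suppose $M_+$ and $M_+'$ both have the stated property. The generic slopes of the image of $M_+\to M/M_+'$ are both $\ge b$ and $\le a$, so this image is zero. Thus $M_+\subset M_+'$, and equality follows by symmetry.

\medskip\noindent
\emph{Existence for $X=\Aff^d_k$.}
View $M$ as a $(\ph,\nabla)$-module over $A$. Write $M\otimes_AE=V_-\oplus V_+$ by Proposition~\ref{split}, and put $M_+=M\cap V_+$. This is a finitely generated $A$-module. It is stable under $\ph$, the connection and the $\psi_{1,j}$, because $M$ and $V_+$ are. By \eqref{expansion}, the linearization of $\ph$ on $M_+$ is bijective. So $M_+$ is a subobject of $M$, by (F2). By Proposition~\ref{descent}, $M_+\otimes_AE=V_+$, so $M_+$ and $M/M_+$ have the required slopes.

\medskip\noindent
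\emph{Existence in general.}
By uniqueness, solutions on open subsets of $X$ agree on overlaps and glue. By (F4) we may therefore assume that there is a finite \'etale map $\pi\colon X\to\Aff^d_k$. Put $P=\pi_*M$. The geometric generic fibre of $P$ is a direct sum of geometric generic fibres of $M$. So $P$ has no generic slope in $(a,b)$, and $P_+$ exists by the previous case. Let $M_+$ be the image of $\pi^*P_+$ under the surjection $\pi^*P\to M$. As a quotient of $\pi^*P_+$, it has generic slopes $\ge b$. As a quotient of $\pi^*(P/P_+)$, the object $M/M_+$ has generic slopes $\le a$.

This proves (i), and with it Theorem~\ref{main}.

\medskip\noindent
\emph{Proof of (ii).}
It suffices to find a subobject $M_-$ with generic slopes $\le a$ such that $M/M_-$ has generic slopes $\ge b$. Indeed, the kernel and cokernel of $M_-\oplus M_+\to M$ then have no generic slopes, so they vanish. The uniqueness argument and the reduction to affine space apply to $M_-$ with the two inequalities exchanged. So let $X=\Aff^d_k$, and write $V=M\otimes_AE=V_-\oplus V_+$ as above.

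Let $e\in\End(V)$ be the projector onto $V_+$ along $V_-$. Since $M/M_+$ is projective, there is an $A$-linear projector $e_0$ of $M$ onto $M_+$. The difference $e_0-e$ lies in $\Hom(V_-,V_+)$, which has positive slopes. Hence
\[
\ph^ne_0=e+\ph^n(e_0-e)\longrightarrow e .
\]
Each $\ph^ne_0$ lies in $\End_A(M)$. In the convergent case $A$ is complete, so this finite projective $A$-module is closed in $\End(V)$. Thus $e\in\End_A(M)$. It commutes with $\ph$ and the connection, and we take $M_-=\ker(e|_M)$. \qed

\end{document}
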